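\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}
\DeclareMathOperator*{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}

\title{The Erd\H{o}s--Moser sum-free set problem for dense sets, and large sets without $k$-configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a finite set of integers $A$, let $M(A)$ be the largest size of a subset of $A$ in which no two distinct elements have their sum in $A$. We determine the exponent of the least value of $M(A)$ over subsets $A\subseteq[N]$ of density at least $\alpha$: for fixed $\alpha$, this value is $N^{1/j+o(1)}$, where $j=\lfloor\log_2(2/\alpha)\rfloor$. The exponent remains asymptotically correct for densities down to $\exp(-(\log N)^{1/2-o(1)})$. In particular, there are sets of size $N^{1-o(1)}$ in $[N]$ with $M(A)\le\exp((\log N)^{1/2+o(1)})$, which nearly matches Ruzsa's upper bound for the Erd\H{o}s--Moser problem by a different construction. We also construct subsets of $[N]$ of density $\alpha$ with no $k$-configuration for $\log N$ as large as $k^{1-o(1)}\log(1/\alpha)^2$. Thus the two known obstructions to $k$-configurations multiply, which answers a question of Sanders.
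\end{abstract}

\section{Introduction}\label{sec:intro}

Call a set $B$ \emph{sum-free with respect to} a set $A$ if $b+b'\notin A$ whenever $b,b'\in B$ are distinct, and write $M(A)$ for the largest size of such a set $B\subseteq A$. Erd\H{o}s and Moser \cite{erdos} (see also \cite[Problem 787]{bloom}) asked for the growth of $\phi(n)$, the least value of $M(A)$ over sets of $n$ integers.

The known bounds are as follows. Choi \cite{choi} proved that $\log_2n\le\phi(n)\le n^{2/5+o(1)}$. Baltz, Schoen and Srivastav \cite{bss} refined the upper bound, and Ruzsa \cite{ruzsa} lowered it to $\exp(O(\sqrt{\log n}))$. Sudakov, Szemer\'edi and Vu \cite{ssv} showed that $\phi(n)/\log n\to\infty$. After work of Dousse \cite{dousse} and Shao \cite{shao}, Sanders \cite{sanders} obtained $\phi(n)\ge(\log n)^{1+c}$ for some $c>0$. Beker \cite{beker} gave a second proof, which allows any $c<1/68$, and Zhi \cite{zhi} extended it to $c<1/36$.

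Ruzsa's example is built from lattice points of high-dimensional balls. It is extremely sparse: its elements occupy $\exp(\Omega(\sqrt{\log n}))$ different dyadic scales. It therefore says nothing about the problem for dense sets, that is, about
\[\phi(\alpha,N)=\min\{M(A)\mid A\subseteq[N],\ |A|\ge\alpha N\}.\]
Here the known approach, which goes back to Choi, is to adjoin to $[N/2]$ a small set meeting every large restricted sumset. With a random set, the work of Alon and Pham \cite{alon-pham} gives $\phi(1/2,N)\le N^{3/5+o(1)}$. We know of no published bound that takes advantage of a smaller constant density. Our main result gives the correct exponent at every density.

\begin{theorem}\label{thm:dense}
There is an absolute constant $C>0$ with the following property. If $N\ge16$ and $j\ge1$ are integers and $2^{-j}<\alpha\le2^{1-j}$, then
\[\bigl((\alpha-2^{-j})N\bigr)^{1/j}-1\le\phi(\alpha,N)\le N^{1/j}\exp\bigl(C\sqrt{\log N}+Cj(\log\log N)^3\bigr).\]
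\end{theorem}

The lower bound is a greedy argument which loses a factor of about $M(A)$ at each dyadic scale. The content of the theorem is that all of these losses can occur at once, even when the number of scales is nearly $\sqrt{\log N}$.

\begin{corollary}\label{cor:dense}
The following hold as $N\to\infty$.
\begin{itemize}
\item[(i)] If $\alpha\in(0,1]$ is fixed, or if $\alpha\to0$ with $\log(1/\alpha)=o\bigl(\sqrt{\log N}/(\log\log N)^{3/2}\bigr)$, then
\[\log\phi(\alpha,N)=(1+o(1))\frac{\log N}{\lfloor\log_2(2/\alpha)\rfloor}.\]
\item[(ii)] There is a set $A\subseteq[N]$ with $|A|\ge N\exp(-\sqrt{\log N})$ and
\[M(A)\le\exp\bigl(O\bigl(\sqrt{\log N}\,(\log\log N)^{3/2}\bigr)\bigr).\]
\end{itemize}
\end{corollary}

So, up to powers of $\log\log N$, the greedy bound is the truth all the way down to the point where it meets Ruzsa's. Part (ii) also shows that the exponent $1/2$ in Ruzsa's bound has a second source. Our sets use no spheres: they are defined by congruences on the digits of an integer.

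Our second result concerns the patterns behind most of the lower bounds for $\phi(n)$. A \emph{$k$-configuration} consists of distinct integers $x_1,\ldots,x_k$ and all the means $(x_i+x_j)/2$. Let $F(\alpha,k)$ be the least $N_0$ such that, for $N\ge N_0$, all subsets of $[N]$ of density at least $\alpha$ contain one. Beker \cite{beker} proved that $\log F(\alpha,k)\ll k^{68}\log(2/\alpha)^{16}$, and Zhi \cite{zhi} lowered the exponent of $k$ to $36+o(1)$. In the other direction, Behrend's construction \cite{behrend} and Green's work on random Cayley graphs \cite{green} together give
\begin{equation}\label{eq:old}
\log F(\alpha,k)\gg k+\log(1/\alpha)^2
\end{equation}
for small $\alpha$. Sanders \cite[\S2]{sanders} asked whether this can be improved. We show that the sum may be replaced by the product, up to a power of $\log k$.

\begin{theorem}\label{thm:config}
There are absolute constants $c,C>0$ such that if $k\ge2$ and $\log(1/\alpha)\ge C(\log k)^2$, then
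\[\log F(\alpha,k)\ge\frac{ck}{(\log k)^4}\log(1/\alpha)^2.\]
\end{theorem}

Outside the stated range, the right-hand side is $O(k)$ and would add nothing to \eqref{eq:old}. For fixed $k$, the theorem gives sets of density $\exp(-c_k\sqrt{\log N})$ with no $k$-configuration, where $c_k\ll(\log k)^2/\sqrt k$.

These results stop short of the unrestricted problems. We do not improve either bound on $\phi(n)$ itself, and we do not determine the order of $\log F(\alpha,k)$.

The main tool for Theorem \ref{thm:dense} is a very small family of homomorphisms from $\Z^D$ to finite groups, such that every large subset of a box covers most of the target under one of them. We obtain it by adapting Trevisan's extractor \cite{trevisan}, which rests on the Nisan--Wigderson generator \cite{nw}, in the form due to Raz, Reingold and Vadhan \cite{rrv}. We recall that linear extractors of this type have been suggested, in informal online work, as a route to Choi's interval problem \cite[Problem 788]{bloom}. That problem corresponds to $j=2$, and we claim neither this idea nor the exponent in that case. The new points are the iteration across scales and the use of many different prime moduli, which removes the loss from carries that a single small field would cause. For Theorem \ref{thm:config}, we use Green and Wolf's torus formulation of Behrend's construction \cite{green-wolf} and a spanning tree lemma of Conlon, Fox, Pham and Yepremyan \cite{cfpy}. The idea of replacing Behrend's box by a larger subset of the torus appears, for three-term progressions, in work of Elsholtz, Hunter, Proske and Sauermann \cite{ehps}.

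Section \ref{sec:disperser} constructs the family of homomorphisms. Section \ref{sec:dense} proves Theorem \ref{thm:dense} and Corollary \ref{cor:dense}. Section \ref{sec:config}, which can be read independently, proves Theorem \ref{thm:config}. Appendix \ref{app:aux} contains short proofs of three known lemmas.

\bigskip

\noindent\textbf{Notational conventions.} Logarithms are natural unless a base is shown, and all implied constants are absolute. We write $[N]$ for the set of positive integers up to $N$, $\lambda\cdot X$ for the dilate $\{\lambda x\mid x\in X\}$, and $\E$ for an average or expectation. We put $e_p(x)=e^{2\pi ix/p}$. The torus $\T^d=\mathbb{R}^d/\Z^d$ carries its Haar probability measure $\mu$. For $v\in\T^d$, we let $\lVert v\rVert$ be the least $\ell^\infty$-norm of a representative of $v$. The Euclidean norm on $\mathbb{R}^d$ is written $|\cdot|$.

\section{A linear disperser for boxes of integers}\label{sec:disperser}

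Throughout this section, $L$ is a sufficiently large real number, $D\ge1$ and $R\ge2$ are integers with $D,\log R\le L$, and
\[\mathcal{B}=\{0,1,\ldots,R-1\}^D\subseteq\Z^D.\]
We prove the following.

\begin{theorem}\label{thm:disperser}
Let $1\le q\le e^L$. For some $m\le\exp(O((\log L)^3))$, there is a family $\Pi$ of at most $m$ homomorphisms $\pi\colon\Z^D\to G_\pi$ such that
\begin{itemize}
\item[(i)] each $G_\pi$ is a non-trivial finite abelian group of odd order at least $q$;
\item[(ii)] if $S\subseteq\mathcal{B}$ and $|S|\ge mqR^3$, then $|\pi(S)|>\frac23|G_\pi|$ for some $\pi\in\Pi$.
\end{itemize}
\end{theorem}

Each $\pi$ will be a tuple of homomorphisms to small prime fields. The next lemma supplies these coordinates. It is a list decoding statement for a Chinese remainder code (cf.\ \cite{grs}) concatenated with random linear codes.

\begin{lemma}\label{lm:code}
There exist a positive integer $t\ll\log L$, a real number $P\in[L^5,2L^5]$, and for each $\xi\in\{0,1\}^t$ a prime $p_\xi\in[P,(1+1/L)P]$ and a homomorphism $\lambda_\xi\colon\Z^D\to\F_{p_\xi}$, with the following property. For any functions $g_\xi\colon\F_{p_\xi}\to[-1,1]$ of mean zero, at most $(RP)^3$ points $x\in\mathcal{B}$ satisfy
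\begin{equation}\label{eq:correlation}
\E_{\xi\in\{0,1\}^t}g_\xi(\lambda_\xi(x))\ge\frac1{3L}.
\end{equation}
\end{lemma}

\begin{proof}
The interval $[L^5,2L^5]$ contains $\gg L^5/\log L$ primes and is covered by $\lceil L\rceil$ intervals of length $L^4$. Hence, for some $P\in[L^5,2L^5]$, there is a set $\mathcal{P}$ of primes in $[P,(1+1/L)P]$ whose size is a power of $2$ between $L^3$ and $2L^3$. Let $n$ be a power of $2$ between $P^5$ and $2P^5$. For $p\in\mathcal{P}$ we have $n\ge8P^4\log(4p^D)$, so Lemma \ref{lm:bias} provides $w_{p,1},\ldots,w_{p,n}\in\F_p^D$ with
\begin{equation}\label{eq:bias}
\Bigl|\E_{h\in[n]}e_p(w_{p,h}\cdot z)\Bigr|\le P^{-2}\quad\text{for all }z\in\F_p^D\setminus\{0\}.
\end{equation}
Identify $\mathcal{P}\times[n]$ with $\{0,1\}^t$, where $t\ll\log L$. For $\xi=(p,h)$, set $p_\xi=p$ and $\lambda_\xi(x)=w_{p,h}\cdot x\bmod p$.

Let the functions $g_\xi$ be given and put $\varepsilon=1/(3L)$. For $p\in\mathcal{P}$, let
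\[U_p=\Bigl\{z\in\F_p^D\ \Big|\ \E_{h\in[n]}g_{p,h}(w_{p,h}\cdot z)\ge\varepsilon/2\Bigr\}.\]
We claim that $|U_p|\le P^2$, and may assume that $U_p$ is non-empty. Write $g_{p,h}(v)=\sum_{b\ne0}\widehat{g}_{p,h}(b)e_p(bv)$, where $\sum_b|\widehat{g}_{p,h}(b)|^2\le1$ by Parseval's identity. Average the inequality defining $U_p$ over $z\in U_p$. The Cauchy--Schwarz inequality and \eqref{eq:bias} then give
\[\frac{\varepsilon^2}4\le\E_{h\in[n]}\sum_{b\ne0}\Bigl|\E_{z\in U_p}e_p(b\,w_{p,h}\cdot z)\Bigr|^2=\sum_{b\ne0}\E_{z,z'\in U_p}\E_{h\in[n]}e_p\bigl(w_{p,h}\cdot b(z-z')\bigr)\le\frac p{|U_p|}+\frac p{P^2}.\]
Since $p/P^2\le2/L^5\le\varepsilon^2/8$, we get $|U_p|\le8p/\varepsilon^2\le P^2$, as claimed.

Now let $s=\lceil\log R/\log P\rceil$, so that $s\le L$ and $R\le P^s\le RP$. If $x\in\mathcal{B}$ satisfies \eqref{eq:correlation}, then $x\bmod p$ lies in $U_p$ for at least $\varepsilon|\mathcal{P}|/2\ge s$ primes $p\in\mathcal{P}$. By the Chinese remainder theorem, $x$ is determined by $s$ of these primes and its residues modulo them. The number of such $x$ is therefore at most $(|\mathcal{P}|P^2)^s\le P^{3s}\le(RP)^3$.
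\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disperser}]
Take the data of Lemma \ref{lm:code} and let $a$ be the least positive integer with $P^a\ge q$. Then $a\le L$ and $P^a\le qP$. By Lemma \ref{lm:design}, there are an integer $r\ll(\log L)^3$ and sets $I_1,\ldots,I_a\subseteq[r]$ of size $t$ with
\begin{equation}\label{eq:design}
\sum_{i'<i}2^{|I_i\cap I_{i'}|}\le a\quad\text{for all }i\in[a].
\end{equation}
For $y\in\{0,1\}^r$, let $y(i)\in\{0,1\}^t$ be the restriction of $y$ to $I_i$, read in increasing order of the indices. Define
\[G_y=\prod_{i=1}^a\F_{p_{y(i)}},\qquad\pi_y\colon\Z^D\to G_y,\quad x\mapsto\bigl(\lambda_{y(1)}(x),\ldots,\lambda_{y(a)}(x)\bigr).\]
These $2^r$ homomorphisms satisfy (i). For (ii), suppose that $S\subseteq\mathcal{B}$ has $|\pi_y(S)|\le\frac23|G_y|$ for every $y$. We bound $|S|$ by giving each of its elements a short description.

Fix $x\in S$. Choose $y\in\{0,1\}^r$ uniformly, then $u\in G_y$ uniformly, and for $0\le i\le a$ put
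\[h_i=\mathbb{P}\Bigl(\bigl(\lambda_{y(1)}(x),\ldots,\lambda_{y(i)}(x),u_{i+1},\ldots,u_a\bigr)\in\pi_y(S)\Bigr).\]
Then $h_0\le2/3$ and $h_a=1$, so $h_i-h_{i-1}\ge1/(3L)$ for some $i\in[a]$. By averaging, this inequality persists after conditioning on some value $\omega$ of the bits of $y$ outside $I_i$. Given $\omega$, the string $y$ is determined by $\xi=y(i)$, which is uniform on $\{0,1\}^t$. For $v\in\F_{p_\xi}$, let
\[f_\xi(v)=\mathbb{P}_u\Bigl(\bigl(\lambda_{y(1)}(x),\ldots,\lambda_{y(i-1)}(x),v,u_{i+1},\ldots,u_a\bigr)\in\pi_y(S)\Bigr),\]
and let $g_\xi$ be $f_\xi$ minus its mean. The conditioned inequality is exactly \eqref{eq:correlation} for these functions.

The family $(g_\xi)$ depends on $x$ only through $i$, $\omega$ and the values $\lambda_{y(i')}(x)$ with $i'<i$. As $\xi$ varies, $y(i')$ takes $2^{|I_i\cap I_{i'}|}$ values. By \eqref{eq:design}, once $i$ and $\omega$ are known, the family is thus determined by at most $a$ elements of known fields, each of size at most $(1+1/L)P$. So at most $a2^r(1+1/L)^aP^a\le eL2^rqP$ families arise as $x$ ranges over $S$. Each accounts for at most $(RP)^3$ points by Lemma \ref{lm:code}, and hence
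\[|S|\le eL2^rP^4\cdot qR^3.\]
The theorem follows with $m=3L2^rP^4$.
\end{proof}

\section{The Erd\H{o}s--Moser problem for dense sets}\label{sec:dense}

The upper bound in Theorem \ref{thm:dense} comes from the following statement, which shrinks an interval to the empty set in $j$ steps.

\begin{proposition}\label{prop:chain}
Let $N$ be sufficiently large and let $j\ge1$. There exist sets $\varnothing=Y_0\subseteq Y_1\subseteq\ldots\subseteq Y_j=[N]$ and a number
\[1\le K\le N^{1/j}\exp\bigl(O\bigl(\sqrt{\log N}+j(\log\log N)^3\bigr)\bigr)\]
such that, for each $i\in[j]$, every subset of $Y_i$ of size at least $K$ has two distinct elements whose mean lies in $Y_{i-1}$.
\end{proposition}

For $i=1$, the condition just says that $|Y_1|<K$. We first deduce the results of the introduction. As in \cite{ruzsa}, we dilate the sets by successive powers of $2$, which turns means into sums.

\begin{proof}[Proof of Theorem \ref{thm:dense} assuming Proposition \ref{prop:chain}]
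For the lower bound, let $A\subseteq[N]$ have size at least $\alpha N$, and put $k=M(A)$ and $A_i=A\cap(N/2^i,N]$. Among the subsets of $A_{i+1}$ that are sum-free with respect to $A$, let $B$ be a maximal one. For each $x\in A_{i+1}\setminus B$ there is $b\in B$ with $x+b\in A$, and this sum exceeds $N/2^i$. Thus $A_{i+1}\subseteq B\cup(A_i-B)$, and so $|A_{i+1}|+1\le(k+1)(|A_i|+1)$. As $A_0$ is empty and $|A_i|\ge(\alpha-2^{-i})N$, we obtain
\begin{equation}\label{eq:greedy}
\phi(\alpha,N)\ge\bigl((\alpha-2^{-i})N\bigr)^{1/i}-1\quad\text{for all }i\ge j.
\end{equation}

For the upper bound, we may assume that $N$ is large by increasing $C$. Let $n=\lfloor N/2^{j-1}\rfloor$ and
\[A=\bigcup_{i=1}^j2^{j-i}\cdot(Y_i\cap[n]).\]
Then $[n]\subseteq A\subseteq[N]$. Suppose that $B\subseteq A$ has at least $jK$ elements. For some $i$, at least $K$ of them lie in $2^{j-i}\cdot(Y_i\cap[n])$. Hence $B$ contains distinct elements $2^{j-i}x$ and $2^{j-i}x'$ such that $z=(x+x')/2$ lies in $Y_{i-1}\cap[n]$. In particular $i\ge2$, and the sum of the two elements is $2^{j-(i-1)}z\in A$. So $M(A)<jK$. Finally, $n+1>\alpha N$, so adding at most one element of $[N]$ brings the size of $A$ up to $\alpha N$. This increases $M(A)$ by at most $1$.
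\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
In (i), put $j=\lfloor\log_2(2/\alpha)\rfloor$. The assumptions give $\sqrt{\log N}+j(\log\log N)^3=o((\log N)/j)$, which yields the upper bound. For the lower bound, use \eqref{eq:greedy} with $i=j$ when $\alpha$ is fixed. When $\alpha\to0$, use it with $i=j+1$ to get $\phi(\alpha,N)\ge\frac12N^{1/(j+1)}-1$. For (ii), apply Theorem \ref{thm:dense} with $j=\lceil\sqrt{\log N}/(\log\log N)^{3/2}\rceil$ and $\alpha=2^{1-j}$.
\end{proof}

\noindent\textbf{Outline of the argument.} To pass from $Y_i$ to $Y_{i-1}$, one wants a subset of relative density about $1/q$, where $q=N^{1/j}$, that contains a mean of every set of size not much more than $q$. A random subset is the natural candidate, but it cannot be shrunk in the same way a second time, since few of its own means remain inside it. What is needed is a set that is a union of few pieces, each closed under taking means. Theorem \ref{thm:disperser} provides one: take one fibre of each $\pi\in\Pi$. Each step then divides the size of the pieces by $q$ and multiplies their number by only $m$.

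\begin{proof}[Proof of Proposition \ref{prop:chain}]
Let $L=\log N$, $R=\lceil e^{\sqrt L}\rceil$ and $q=N^{1/j}$. Let $D$ be the least integer with $R^D>N$, so that $D\le\sqrt L+1$ and $R^D\le RN$. Let $\mathcal{B}$, $\Pi$ and $m$ be as in Theorem \ref{thm:disperser}, and set
\[K=2^Dm^jqR^3,\]
which is of the required size.

For $1\le i<j$ and $\pi\in\Pi$, choose $c_{i,\pi}\in G_\pi$ uniformly and independently. Put
\[Z_i=\{x\in\mathcal{B}\mid\pi(x)=c_{i,\pi}\text{ for some }\pi\in\Pi\},\qquad X_i=Z_i\cap Z_{i+1}\cap\ldots\cap Z_{j-1},\]
and also $X_j=\mathcal{B}$ and $X_0=\varnothing$. A given point lies in $Z_i$ with probability at most $m/q$, independently for different $i$. We may therefore fix the $c_{i,\pi}$ so that
\begin{equation}\label{eq:last}
|X_1|\le R^D(m/q)^{j-1}\le m^{j-1}qR<K.
\end{equation}

We claim that every $S\subseteq X_i$ with $|S|\ge K$ has two distinct points whose midpoint lies in $X_{i-1}$. By \eqref{eq:last}, we may assume that $i\ge2$. The set $X_i$ is a union of at most $m^{j-1}$ pieces of the form
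\[W=\{x\in\mathcal{B}\mid\pi_l(x)=c_{l,\pi_l}\text{ for all }i\le l<j\},\qquad\pi_i,\ldots,\pi_{j-1}\in\Pi.\]
So there is $S'\subseteq S$ with $|S'|\ge mqR^3$ that lies in a single piece $W$ and a single coset of $2\Z^D$. Choose $\pi\in\Pi$ such that $T=\pi(S')$ has size greater than $\frac23|G_\pi|$, and write $c=c_{i-1,\pi}$. Then
\[|T\cap(2c-T)|>|G_\pi|/3\ge1,\]
so this intersection contains some $u\ne c$. Since $G_\pi$ has odd order, $u\ne2c-u$. Hence there are distinct $x,x'\in S'$ with $\pi(x)+\pi(x')=2c$. Their midpoint $z$ is an integer point of $\mathcal{B}$. It satisfies $2\pi(z)=2c$, and $2\pi_l(z)=2c_{l,\pi_l}$ for $i\le l<j$. All the groups have odd order, so $z\in Z_{i-1}\cap W\subseteq X_{i-1}$. This proves the claim.

The linear map $\sigma(x)=\sum_{l=1}^Dx_lR^{l-1}$ sends $\mathcal{B}$ bijectively onto $\{0,\ldots,R^D-1\}$ and takes midpoints to means. The sets $Y_i=\sigma(X_i)\cap[N]$ therefore have the required properties.
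\end{proof}

\section{Large sets free of \texorpdfstring{$k$}{k}-configurations}\label{sec:config}

We turn to Theorem \ref{thm:config}. Behrend's construction in $\T^d$ pays a factor $2^{-d}$ in density to confine the set to a box in which there is no wrap-around. This limits the dimension to $O(\log(1/\alpha))$. To exclude $k$-configurations, it is enough that \emph{some} two of the $k$ points be close. A random set forces this at a much lower price, which lets us take the dimension almost $k$ times larger.

\begin{proposition}\label{prop:coarse}
There is an absolute constant $c_0>0$ with the following property. Let $k$ be sufficiently large, let $\ell\ge256(\log k)^2$ and let $1\le d\le c_0k\ell/(\log k)^4$. Then there is a measurable set $\Omega\subseteq\T^d$ with $\mu(\Omega)\ge e^{-\ell/4}$ such that, whenever $v_1,\ldots,v_k\in\T^d$ satisfy $v_i+v_j\in\Omega$ for all $i<j$, we have $\lVert v_i-v_j\rVert\le1/k$ for some $i\ne j$.
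\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:config} assuming Proposition \ref{prop:coarse}]
A $k$-configuration contains a non-trivial three-term progression, so for bounded $k$ the result follows from Behrend's bound $\log F(\alpha,2)\gg\log(1/\alpha)^2$. Assume then that $k$ is large. Let $\ell=\log(1/\alpha)$ and $d=\lfloor c_0k\ell/(\log k)^4\rfloor\ge1$, and take $\Omega$ from Proposition \ref{prop:coarse}. Every translate of $\Omega$ has the same property, because every element of $\T^d$ can be halved.

Identify $\T^d$ with $[0,1)^d$. The cube $H=[2/k,1-2/k]^d$ has measure $(1-4/k)^d\ge e^{-8d/k}\ge e^{-\ell/4}$. After translating $\Omega$, we may thus assume that $\mu(\Omega\cap H)\ge e^{-\ell/2}$. Let $T=\lfloor e^{\ell/4}\rfloor$ and split $[0,d)$ into $T$ equal intervals. For one of them, say $I$, the set
\[\Omega'=\{u\in\Omega\cap H\mid|u|^2\in I\}\]
has measure at least $e^{-3\ell/4}\ge\alpha$.

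Let $\Delta\subseteq\T^d$ be the image of the Euclidean ball of radius $\sqrt{d/T}$ about the origin. Then $\mu(\Delta)\le(2\pi e/T)^{d/2}<e^{-d\ell/10}$. Put $N=\lfloor e^{d\ell/10}\rfloor$. For a uniform $\theta\in\T^d$, each multiple $x\theta$ with $x\in[N]$ is uniform. So we can fix $\theta$ with $x\theta\notin\Delta$ for all $x\in[N]$. By averaging, there is $\gamma\in\T^d$ such that
\[A=\{x\in[N]\mid2(x\theta+\gamma)\in\Omega'\}\]
has size at least $\alpha N$.

Suppose that $x_1,\ldots,x_k$ generate a $k$-configuration in $A$, and let $v_i=x_i\theta+\gamma$. Then $v_i+v_j\in\Omega'$ for all $i\le j$. Hence, for some $i\ne j$, the difference $v_i-v_j$ has a representative $w\in[-1/k,1/k]^d$. Let $u\in H$ represent $v_i+v_j$. The points $u+w$ and $u-w$ lie in $[0,1)^d$ and represent $2v_i$ and $2v_j$. Thus $|u|^2$, $|u+w|^2$ and $|u-w|^2$ all lie in $I$, and
\[2|w|^2=|u+w|^2+|u-w|^2-2|u|^2\le2d/T.\]
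This gives $|x_i-x_j|\theta\in\Delta$, a contradiction. Therefore $F(\alpha,k)\ge N+1\ge e^{d\ell/10}$, as required.
\end{proof}

It remains to prove Proposition \ref{prop:coarse}. We choose cubes of a grid at random and take a union bound over the sets of cubes that the sums $v_i+v_j$ can occupy. The difficulty is that rounding to a grid is not additive. We overcome it by using several grids and working at a scale where refining the grid changes little.

\begin{proof}[Proof of Proposition \ref{prop:coarse}]
Let $J=\lceil\log_2k\rceil\le2\log k$. For $0\le s\le J$, put $Q_s=k^{2s+1}$ and divide $[0,1)^d$ into half-open cubes of side $1/Q_s$, called \emph{$s$-cubes}. For $0\le s<J$, let $E_s$ be the set of $u$ such that the fractional part of $Q_su_l$ lies in $[3/k,1-3/k)$ for every $l\in[d]$. Write each coordinate with a first digit in base $k$ and later digits in base $k^2$. Then different sets $E_s$ constrain different digits, so
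\[\mu(E_0\cap\ldots\cap E_{J-1})=(1-6/k)^{dJ}\ge e^{-12dJ/k}\ge e^{-\ell/16}.\]
For each $s<J$, select each $s$-cube with probability $\beta=e^{-\ell/(8J)}$, all choices being independent. Let $\Omega$ be the set of points that, for every $s<J$, lie in $E_s$ and in a selected $s$-cube. Then
\begin{equation}\label{eq:measure}
\E\mu(\Omega)\ge\beta^Je^{-\ell/16}=e^{-3\ell/16}.
\end{equation}

Call $(v_1,\ldots,v_k)$ \emph{admissible} if $\lVert v_i-v_j\rVert>1/k$ and $v_i+v_j\in E_0\cap\ldots\cap E_{J-1}$ for all $i<j$. For such a tuple, colour the edge $ij$ of the complete graph on $[k]$ by the $s$-cube containing $v_i+v_j$, and let $\mathcal{C}_s$ be the set of colours used. Each of these colourings is proper, since the cubes have side at most $1/k$. As the grids are nested,
\[k-1\le|\mathcal{C}_0|\le|\mathcal{C}_1|\le\ldots\le|\mathcal{C}_J|\le\binom k2.\]
Since $2^J\ge k$, there is $s<J$ with $|\mathcal{C}_{s+1}|\le2|\mathcal{C}_s|$.

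Fix $s<J$ and $n\ge k-1$. We count the sets $\mathcal{C}_s$ of size $n$ that arise from admissible tuples with $|\mathcal{C}_{s+1}|\le2n$. By Lemma \ref{lm:tree}, the colouring by $(s+1)$-cubes has a spanning tree with at most $20(n/k)\log k$ colours. Record this tree, the list of its colours, the position in the list of the colour of each edge, and the $(s+1)$-cube containing $v_1$.

This record determines $\mathcal{C}_s$. Indeed, let $\widetilde v_1$ be the lowest corner of the cube containing $v_1$. Moving along the tree away from the vertex $1$, put $\widetilde v_j=z-\widetilde v_i$, where $i$ is the parent of $j$ and $z$ is the lowest corner of the colour of $ij$. Each step adds an error of at most $1/Q_{s+1}$, so $\lVert\widetilde v_i-v_i\rVert\le k/Q_{s+1}$ for all $i$. Hence $\widetilde v_i+\widetilde v_j$ is within $2/(kQ_s)$ of $v_i+v_j$. The latter point lies in $E_s$, so the two are in the same $s$-cube.

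There are at most $k^{2k}$ choices for the tree and the positions, and at most $Q_J^d=\exp(O(d(\log k)^2))$ choices for each cube. The logarithm of the number of records is therefore at most
\[2k\log k+O\Bigl(\frac{nd(\log k)^3}k\Bigr)\le\frac{n\ell}{64\log k}+\frac{n\ell}{64\log k},\]
where we used $k\le2n$ and $\ell\ge256(\log k)^2$, and took $c_0$ small. A given set of $n$ cubes is entirely selected with probability $\beta^n\le\exp(-n\ell/(16\log k))$. So the probability that some admissible tuple has all its sums in $\Omega$ is at most
\[J\sum_{n\ge k-1}\exp\Bigl(-\frac{n\ell}{32\log k}\Bigr)\le e^{-\ell}.\]
By \eqref{eq:measure}, there is an outcome with no such tuple and with $\mu(\Omega)\ge e^{-3\ell/16}-e^{-\ell}\ge e^{-\ell/4}$. Any tuple violating the conclusion of the proposition would be admissible and have all its sums in $\Omega$, so the proof is complete.
\end{proof}

\appendix

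\section{Auxiliary combinatorial results}\label{app:aux}

None of the following lemmas is new. The first is the standard random construction of small-bias sets (see \cite{alon-roichman}).

\begin{lemma}\label{lm:bias}
Let $p$ be prime, $\delta\in(0,1)$ and $n\ge8\delta^{-2}\log(4p^D)$. Then there exist $w_1,\ldots,w_n\in\F_p^D$ such that $|\E_{h\in[n]}e_p(w_h\cdot z)|\le\delta$ for all non-zero $z\in\F_p^D$.
\end{lemma}

\begin{proof}
Choose the $w_h$ uniformly and independently. By Hoeffding's inequality applied to the real and imaginary parts, the bound fails for a given $z\ne0$ with probability at most $4\exp(-n\delta^2/8)\le p^{-D}$. There are only $p^D-1$ such $z$.
\end{proof}

The second gives the weak designs of Raz, Reingold and Vadhan \cite{rrv}.

\begin{lemma}\label{lm:design}
For positive integers $a$ and $t$, there exist $r\le2t^2(\log_2a+1)$ and sets $I_1,\ldots,I_a\subseteq[r]$ of size $t$ such that $\sum_{i'<i}2^{|I_i\cap I_{i'}|}\le a$ for all $i\in[a]$.
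\end{lemma}

\begin{proof}
We choose the sets in batches, each inside its own copy of $[t]\times[2t]$. When $v$ sets remain to be chosen, the next batch has $\lceil v/2\rceil$ of them, so there are at most $\log_2a+1$ batches. Each set is the graph of a function $[t]\to[2t]$. If $I'$ is a fixed graph and $I$ is a uniformly random one, then $\E2^{|I\cap I'|}=(1+1/(2t))^t\le2$. So, when $w<v/2$ sets of the current batch have been chosen, we can pick the next so that these contribute at most $2w\le v$ to its sum. The $a-v$ sets of earlier batches contribute $1$ each.
\end{proof}

The third, together with its proof, is due to Conlon, Fox, Pham and Yepremyan \cite[\S2]{cfpy}.

\begin{lemma}\label{lm:tree}
Let $k\ge3$. If the edges of the complete graph on $[k]$ are properly coloured with at most $n$ colours, then some spanning tree uses at most $10(n/k)\log k$ colours.
\end{lemma}

\begin{proof}
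Note that $n\ge k-1\ge k/2$. Grow a tree from a single vertex. If its vertex set is $V\ne[k]$, some colour appears on at least $|V|(k-|V|)/n$ of the edges leaving $V$. These edges form a matching, and we add them all. While $|V|\le k/2$, each step multiplies $|V|$ by at least $1+k/(2n)\ge e^{k/(4n)}$. Afterwards, each step multiplies $k-|V|$ by at most $1-k/(2n)\le e^{-k/(2n)}$. The number of steps is thus at most $2+6(n/k)\log k\le10(n/k)\log k$.
\end{proof}

\end{document}
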